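# A SHARP DIMENSION THRESHOLD IN THE BERNSTEIN–VON MISES THEOREM FOR THE PROPORTIONAL HAZARD MODEL

Claude

*Autonomous unpublished manuscript*

We consider the proportional hazard model with a neutral to the right prior on the baseline and a number $p=o(n)$ of sub-Gaussian covariates. We prove that the joint Bernstein–von Mises theorem for the cumulative hazard function and the regression coefficients holds if and only if $p^2/n\to0$. For every $p=o(n)$, the posterior of the cumulative hazard function and of finitely many contrasts is still asymptotically Gaussian with the efficient covariance. Above the threshold its center is displaced by an amount of exact order $p/n$.

## 1. Introduction

Bayesian inference for the model of Cox [6] is often based on a prior with independent increments for the baseline cumulative hazard function (c.h.f.). Kalbfleisch [10] used gamma processes, Hjort [9] introduced beta processes, and Kim and Lee [14] derived the posterior for general neutral to the right priors. Kim [13], building on [15], proved that the joint posterior of the c.h.f. and the regression coefficients, centered at the maximum likelihood estimator, has the same Gaussian limit as that estimator. Castillo [4] and Ning and Castillo [17] obtained Bernstein–von Mises theorems for priors on the hazard rate. In these theorems the covariates are bounded and their number $p$ is fixed.

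Growing dimension has been studied mainly in other models. The theorems of Ghosal [8] and Panov and Spokoiny [18] need at least $p^3/n\to0$. Katsevich [12] reduced this to $p^2/n\to0$ for generalized linear models. Sáenz and Sur [21] study finite-dimensional posterior marginals of high-dimensional generalized linear models. On the frequentist side of the Cox model, Xia, Nan and Li [22] treat a debiased lasso with diverging $p=o(\sqrt n)$, and Ye, Zhang and Zhou [23] show that the classical theory breaks down when $p$ is proportional to $n$. We know of no result that determines how many covariates the theorem of [13] allows.

We answer this question over the whole range $p=o(n)$. The joint theorem holds exactly when $p^2/n\to0$, and the threshold is the same for every design and prior satisfying our conditions. Beyond the threshold, the posterior of the c.h.f. and of finitely many contrasts keeps its efficient Gaussian shape but is centered in the wrong place. Credible limits for an explicit functional then lose their coverage, while those for all but $o(p)$ of the coefficients remain valid.

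As in [13], we compare the marginal likelihood with the partial likelihood. The Gaussian approximation in total variation uses a local logarithmic Sobolev inequality, an idea of Kasprzak, Giordano and Broderick [11] and Katsevich [12]. For $p\gg\sqrt n$ the relative risks are not uniformly controlled on the ball where the posterior lives. We control them by leaving out one observation, a device familiar from [7, 21]. We then combine the Poincaré inequality with a shift of the parameter like that of Castillo and Rousseau [5]; see Rosa [20] for a related approach to posterior bias. Necessity comes from an exact inequality between the Breslow estimator and the partial likelihood ratio.

Section 2 describes the prior and the posterior. Section 3 contains the results and examples. They are proved in Section 4 from four lemmas, which are established in the Appendix.

## 2. The prior and the posterior

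For each $n$, let $(X_i,C_i,Z_i)$, $i\le n$, be i.i.d. survival times, censoring times and covariates in $R^p$, with $X_i$ and $C_i$ independent given $Z_i$. The data $D_n$ consist of $T_i=\min(X_i,C_i)$, $\delta_i=1\{X_i\le C_i\}$ and $Z_i$. In the model, $X_i$ has survival function $(1-F)^{w_i}$, where $w_i=w_i(\beta)=\exp(\beta^TZ_i)$. Let $A$ be the c.h.f. of $F$, and put
$$Y_i(t)=1\{T_i\ge t\},\qquad N(t)=\sum_i\delta_i1\{T_i\le t\},\qquad S_n(t,\beta)=\sum_iY_i(t)w_i(\beta),\qquad S_i=S_n(T_i,\beta).$$
Observation ends at a fixed time $\tau$, and integrals in time without limits are over $[0,\tau]$.

A priori, $\beta$ has density $\pi$. Independently, $A$ is a nondecreasing pure jump process with independent increments and Lévy measure
$$\nu(dt,dx)=x^{-1}g_t(x)\,dx\,\lambda(t)\,dt,\qquad 0<x<1,$$
where $g_t$ is a probability density and $\lambda$ is positive and bounded. Define
$$\Psi_t(s)=\int_0^1\{1-(1-x)^s\}\,x^{-1}g_t(x)\,dx .$$
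The following is the posterior formula of [14] (Theorem 2.1 of [13]), written in terms of $\Psi_t$.

**Theorem 2.1.** *Suppose the uncensored times are distinct.*

(i) *The marginal posterior density of $\beta$ is proportional to $\pi(\beta)e^{-\mathcal F}\prod_iw_i^{\delta_i}$, where*
$$\mathcal F=\int\Psi_t(S_n(t,\beta))\lambda(t)\,dt-\sum_i\delta_i\log\int_0^1\Psi_{T_i}'(S_i-uw_i)\,du. \tag{1}$$

(ii) *Given $\beta$ and $D_n$, $A$ is the sum of a process $A^c$ with independent increments and Lévy measure $(1-x)^{S_n(t,\beta)}\nu(dt,dx)$, and of jumps $J_i$ at the uncensored times $T_i$. These are all independent, and $J_i$ has density proportional to $\{(1-x)^{S_i-w_i}-(1-x)^{S_i}\}g_{T_i}(x)/x$.*

We write $\Pi_n$ for the posterior. The log partial likelihood and the Breslow estimator at $\beta$ are
$$\ell(\beta)=\sum_i\delta_i(\beta^TZ_i-\log S_i),\qquad A_\beta(t)=\int_0^t\frac{dN(s)}{S_n(s,\beta)} .$$
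Let $\hat\beta$ maximize $\ell$, and let $\hat A=A_{\hat\beta}$.

## 3. Main results

Let $(A_0,\beta_0)$ be the true parameter and $w^0=\exp(\beta_0^TZ)$. The function $A_0$ is fixed. The dimension $p\ge1$, the vector $\beta_0$, the law of $(C_1,Z_1)$ and $\pi$ may depend on $n$. **We assume throughout that $p/n\to0$.** With $|\cdot|$ the Euclidean norm, define
$$S^0(t)=E[w^0Y(t)],\qquad e(t)=\frac{E[w^0Y(t)Z]}{S^0(t)},\qquad V(t)=\frac{E[w^0Y(t)ZZ^T]}{S^0(t)}-e(t)e(t)^T,$$
$$U_0(t)=\int_0^t\frac{dA_0}{S^0},\qquad e_0(t)=\int_0^te\,dA_0,\qquad I=\int VS^0\,dA_0 .$$

Our conditions on the prior process are those of [13].

(C1) For some $\varsigma>0$, $(1-x)^{1-\varsigma}g_t(x)$ is bounded on $[0,\tau]\times(0,1)$.

(C2) There are $\alpha\in(1/2,1]$ and a function $k$, bounded away from $0$ and $\infty$, such that $g_t(x)=k(t)+O(x^\alpha)$ as $x\to0$, uniformly in $t\le\tau$.

Put
$$d=p+n^{1-\alpha}+\log n,\qquad r=\sqrt{d/n},\qquad \kappa(x)=\min(x,x^2).$$
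Thus $r\to0$ and $r^2=p/n+o(n^{-1/2})$. In the remaining conditions, $K$ does not depend on $n$.

(A1) $A_0$ is finite and absolutely continuous on $[0,\tau]$.

(A2) $C_1\le\tau$ and $\Pr(T_1=\tau)\ge1/K$.

(A3) $|\beta_0|\le K$, and $E\exp\{(v^TZ_1)^2/K^2\}\le2$ for all unit vectors $v$.

(A4) The smallest eigenvalue of $I$ is at least $1/K$.

(A5) There is $\varepsilon_n\to0$ such that $\pi$ is positive and
$$|\log\pi(\beta)-\log\pi(\beta')|\le\varepsilon_n(1+\sqrt n|\beta-\beta'|)$$
on the ball of radius $\sqrt r$ about $\beta_0$. Moreover, for every $c>0$,
$$\int e^{-cn\kappa(|\beta-\beta_0|)}\pi(\beta)\,d\beta\le\pi(\beta_0)\,n^{-p/2}e^{O(d)}.$$

All of these conditions are in force from now on.

REMARK. For fixed $p$, (A5) holds for any fixed probability density that is positive and continuous at $\beta_0$. Hence the setting of [13], where $I$ is invertible, is a special case. We also allow unbounded covariates and censoring that depends on them.

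The first theorem concerns the regression coefficients.

**Theorem 3.1.** *Let $f_n$ be the posterior density of $\sqrt n(\beta-\hat\beta)$, and let $\phi_n$ be the $N(0,I^{-1})$ density. If $p=O(\sqrt n)$, then with probability 1,*
$$\int|f_n-\phi_n|=O\Big(\frac{p+\log n}{\sqrt n}+n^{1/2-\alpha}+\varepsilon_n\Big).$$

Give $D[0,\tau]\times R^k$ the norm $\sup_t|a(t)|+|h|$ and the ball $\sigma$-field. Let BL be the bounded Lipschitz distance, that is, the largest difference between integrals of measurable 1-Lipschitz functions bounded by 1. Let $W$ be a standard Brownian motion and let $G\sim N(0,I^{-1})$ be independent of it. For a matrix $L$ with $p$ columns, set
$$\mathcal G_n^L=\mathcal L\big(W(U_0(\cdot))-e_0(\cdot)^TG,\ LG\big).$$
We omit $L$ when it is the identity. For fixed $p$, $\mathcal G_n$ is the limit in [13].

**Theorem 3.2.** *Let $\rho_n$ be the* BL *distance between $\mathcal L(\sqrt n(A-\hat A,\beta-\hat\beta)\mid D_n)$ and $\mathcal G_n$. The following are equivalent:*

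(i) $p^2/n\to0$;

(ii) *$\rho_n\to0$ with probability 1;*

(iii) *$\rho_n\to0$ in probability.*

To describe the posterior above the threshold, we compare it with the efficient linear approximations. Let
$$M_i(t)=\delta_i1\{T_i\le t\}-\int_0^tw_i^0Y_i\,dA_0,\qquad \psi_i=\int(Z_i-e)\,dM_i,$$
$$\tilde\beta=\beta_0+I^{-1}\frac1n\sum_i\psi_i,\qquad \tilde A=A_{\beta_0}-e_0^T(\tilde\beta-\beta_0).$$
Call a sequence $L=L_n$ of deterministic matrices *admissible* if it has a fixed number of rows and bounded operator norm.

**Theorem 3.3.** *For every $p=o(n)$ there are random centers $(\bar A,\bar\beta)$ with the following properties.*

(i) *For every admissible $L$, the* BL *distance from $\mathcal L(\sqrt n(A-\bar A,L(\beta-\bar\beta))\mid D_n)$ to $\mathcal G_n^L$ tends to 0 in probability. The* BL *distance from the sampling law of $\sqrt n(\tilde A-A_0,L(\tilde\beta-\beta_0))$ to $\mathcal G_n^L$ also tends to 0.*

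(ii) $\sup_t|\bar A(t)-\tilde A(t)|+|\bar\beta-\tilde\beta|=O_P(p/n)+o_P(n^{-1/2})$.

(iii) *If $\liminf p^2/n>0$, there are $c>0$ and $t$ with $A_0(t)>0$ such that, with probability tending to 1,*
$$\bar A(t)-\tilde A(t)+e_0(t)^T(\bar\beta-\tilde\beta)\le-cp/n .$$

The failure in Theorem 3.2 therefore cannot be repaired by centering at another efficient estimator.

For the consequences on coverage, consider functionals $\vartheta=bA(t)+a^T\beta$. Here $t$ is fixed with $A_0(t)>0$, and $(b,a)$ is a deterministic sequence with $|b|+|a|=1$. Let $\vartheta_0$ be the true value and $q_n(\vartheta)$ the posterior quantile of a fixed level $\omega\in(0,1)$.

**Corollary 3.4.** (i) *We have $\Pr\{\vartheta_0\le q_n(\vartheta)\}\to\omega$ for all such functionals if and only if $p^2/n\to0$. If $p^2/n\to\infty$, this probability tends to 0 for one of them.*

(ii) *If $p^2/n\to0$ and $L$ is admissible, the sampling law of $\sqrt n(\hat A-A_0,L(\hat\beta-\beta_0))$ approaches $\mathcal G_n^L$ in the* BL *distance.*

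(iii) *For every $p=o(n)$, $\ p^{-1}\sum_{j\le p}|\Pr\{\beta_{0j}\le q_n(\beta_j)\}-\omega|\to0$.*

REMARK. The necessity statement concerns the joint posterior. We do not claim that $p^2/n\to0$ is necessary for the marginal posterior of $\beta$ under every design. The case $p\asymp n$ is not treated.

EXAMPLE 1 (Prior processes). Beta and gamma processes whose scale function is bounded away from $0$ and $\infty$, and whose mean parameter has a positive bounded density, satisfy (C1) and (C2) with $\alpha=1$. See the examples in [13, 15].

EXAMPLE 2 (Priors for the coefficients). The second part of (A5) holds whenever $\sup\pi\le e^{O(p)}\pi(\beta_0)$. The flat prior and i.i.d. centered normal or Student priors of fixed scale satisfy (A5) with $\varepsilon_n=O(n^{-1/2})$. For i.i.d. centered Laplace priors, $\varepsilon_n=O(\sqrt{p/n})$.

## 4. Proof of the main results

Throughout, $n$ is large. The letters $c,C$ denote positive constants that depend only on the conditions, and on a bound for $p/\sqrt n$ when one is assumed. Let $P_n$ be the empirical average, and put
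$$\Delta=\beta-\beta_0,\qquad \|v\|_q=(P_n|v^TZ|^q)^{1/q}.$$
By (A2) and (A3), all moments of $w^0$, $1/w^0$ and $v^TZ$ with $|v|=1$ are bounded. Hence $c\le S^0\le C$, $|e|\le C$ and $\|V\|_{\rm op}\le C$. With probability 1 the uncensored times are distinct and smaller than $\tau$.

Let $e_n(t,\beta)$ and $V_n(t,\beta)$ be the gradient and Hessian of $\log S_n(t,\cdot)$. They are the mean and covariance of $Z$ under the *risk set distribution*, which has weights $Y_j(t)w_j/S_n(t,\beta)$. The argument $\beta$ is dropped when it equals $\beta_0$. Define
$$H(\beta)=-\frac{\nabla^2\ell(\beta)}n=\int V_n(t,\beta)\frac{dN}n,\qquad \hat e(t)=\int_0^te_n\,dA_{\beta_0},$$
$$\Theta_t(\Delta)=\log\frac{S_n(t,\beta)}{S_n(t)}-e_n(t)^T\Delta .$$
The function $\Theta_t$ is convex and nonnegative, and
$$\ell(\beta)-\ell(\beta_0)=\nabla\ell(\beta_0)^T\Delta-\int\Theta_t(\Delta)\,dN(t). \tag{2}$$

We use the following inequalities [2]. Let $\mu$ be a probability measure on a convex body, with a log density whose Hessian is at most $-m$ times the identity. Then
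$$\mathrm{Var}_\mu f\le\frac{E_\mu|\nabla f|^2}{m},\qquad E_\mu e^{f-E_\mu f}\le e^{\mathrm{Lip}(f)^2/(2m)},\qquad \mathrm{KL}(\mu'\|\mu)\le\frac1{2m}E_{\mu'}\Big|\nabla\log\frac{d\mu'}{d\mu}\Big|^2. \tag{3}$$
For equicontinuity we use the Cauchy–Schwarz bound
$$\Big|\int_s^ty\,dm\Big|^2\le m((s,t])\int y^2\,dm, \tag{4}$$
with $m=A_0$ or $m=N/n$. Together with $dU_0\le C\,dA_0$, it shows that the laws $\mathcal G_n^L$ are uniformly tight on $C[0,\tau]\times R^k$ for admissible $L$.

**Lemma 1.** *There are $t_0$ with $A_0(t_0)>0$ and events $\Omega_n$ with $\sum_n\Pr(\Omega_n^c)<\infty$ on which the following hold.*

(a) *$\max_i|Z_i|\le C\sqrt d$ and $P_n(w^0)^4\le C$. For all $v$, $\|v\|_2\le C|v|$ and $\|v\|_4\le C(1+d^2/n)^{1/4}|v|$.*

(b) *Uniformly in $t$, each of*
$$\frac{S_n(t)}n-S^0(t),\quad e_n(t)-e(t),\quad P_n(\delta Z)-\int S^0de_0,\quad \int_0^tf\Big(\frac{dN}n-S^0dA_0\Big)$$
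*is $O(r)$, where $f$ is any of $1,\ e,\ ee^T,\ 1/S^0,\ e/S^0,\ (S^0)^{-2}$. Hence so are $\nabla\ell(\beta_0)/n$, $A_{\beta_0}-A_0$ and $\hat e-e_0$. In the Frobenius norm, $\|H(\beta_0)-I\|_F\le C\sqrt p\,r$.*

(c) *$S_n(\tau,\beta)\ge cne^{-C|\Delta|}$ for all $\beta$, even after any one individual is removed.*

(d) *For $t\le t_0$, $|\Delta|\le1$, $|u|=1$ and $m\in R$,*
$$P_n\big[Y(t)w(\beta)1\{|u^TZ-m|\ge c\}\big]\ge c .$$
*For $t\le t_0$ and all $\Delta$, $\Theta_t(\Delta)\ge c\kappa(|\Delta|)$.*

*In addition, $|H(\beta_0)u-Iu|=O_P(r)$ for every bounded deterministic sequence $u$.*

**Lemma 2.** *Let $K_1$ be a large enough constant and $B=\{|\Delta|\le K_1r\}$. On $\Omega_n$, the estimator $\hat\beta$ exists and is unique, $|\hat\beta-\beta_0|\le K_1r/2$, and $\Pi_n(B^c)\le e^{-d}$. If $\liminf p^2/n>0$, there is $\eta>0$ such that on $\Omega_n$,*
$$\sup_{\beta'}\Pi_n\big(|\beta-\beta'|\le\eta\sqrt{p/n}\big)\to0. \tag{5}$$

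Call a convex body $\mathcal K$ *regular* if $\beta_0\in\mathcal K$ and, on $\mathcal K$, $|\Delta|\le3K_1r$ and $P_nw(\beta)^4\le C$. Let $\mu_{\mathcal K}$ be the probability measure on $\mathcal K$ with density proportional to $e^\ell$.

**Lemma 3.** *Let $\mathcal K$ be regular. On $\Omega_n$ the following hold uniformly in $\beta\in\mathcal K$ and $t\le\tau$.*

(a) *$S_n(t,\beta)/n=S^0(t)+O(r)$, $|e_n(t,\beta)|\le C$ and $|V_n(t,\beta)u|\le C\|u\|_4$. The smallest eigenvalue of $H(\beta)$ is at least $c$. Moreover,*
$$|\nabla^3\ell(\beta)[u,u',v]|\le Cn\min\{\|u\|_8\|u'\|_8|v|,\ \|u\|_4\|u'\|_4\|v\|_4\}, \tag{6}$$
$$|\nabla_\beta A_\beta(t)+e_0(t)|\le C(r+\|\Delta\|_4). \tag{7}$$

(b) *The total variation distance between $\Pi_n(\cdot\mid\mathcal K)$ and $\mu_{\mathcal K}$ is at most $C(n^{1/2-\alpha}+\varepsilon_n)$.*

(c) *The* BL *distance between $\mathcal L(\sqrt n(A-A_\beta)\mid\beta,D_n)$ and $\mathcal L(W(U_0))$ tends to 0.*

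By (a), the inequalities (3) apply to $\mu_{\mathcal K}$ with $m=cn$.

**Lemma 4.** *If $\beta$ is drawn from the posterior, then under the joint law of $(D_n,\beta)$,*
$$\|\Delta\|_8=O_P(r),\qquad P_n|w(\beta)-w^0|^4=O_P(r^4).$$

For a large constant $C_0$ and $l=1,2,3$, define the convex bodies
$$\mathcal K_l=\{\beta:\ |\Delta|\le lK_1r,\ \ \|\Delta\|_8\le l\sqrt r,\ \ P_nw(\beta)^4\le lC_0\}.$$
They are regular on $\Omega_n$. By Lemmas 2 and 4,
$$\Pi_n(\mathcal K_1)\to1\quad\text{in probability}. \tag{8}$$

### 4.1. Proof of Theorem 3.1

We work on $\Omega_n$, which suffices by the Borel–Cantelli lemma. Since $d=O(\sqrt n)$, Lemma 1(a) gives $\max_i|\Delta^TZ_i|\le Cd/\sqrt n\le C$ on $B$. Hence $B$ is regular. Also $\|v\|_4\le C|v|$, so by (6) the operator norm of $\nabla^3\ell$ is at most $Cn$ on $B$. With Lemma 1(b), this gives $\|H(\hat\beta)-I\|_F\le C\sqrt p\,r$.

Let $\mathcal N=N(\hat\beta,(nI)^{-1})$. For $K_1$ large, $\mathcal N(B^c)\le e^{-d}$. Let $\mathcal N_B$ be $\mathcal N$ conditioned on $B$, and put $h=\sqrt n(\beta-\hat\beta)$. Since $\nabla\ell(\hat\beta)=0$, on $B$ we have
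$$\nabla\log\frac{d\mathcal N_B}{d\mu_B}=-\nabla\ell(\beta)-\sqrt n\,Ih=\sqrt n\{H(\hat\beta)-I\}h+O(|h|^2).$$
By (3),
$$\mathrm{KL}(\mathcal N_B\|\mu_B)\le C\|H(\hat\beta)-I\|_F^2+CE|G|^4/n\le Cd^2/n .$$
Pinsker's inequality and Lemmas 2 and 3(b) now bound $\int|f_n-\phi_n|$ by $C(d/\sqrt n+\varepsilon_n)$. □

### 4.2. Proof of Theorem 3.2

Assume (i) and work on $\Omega_n$. As above, $B$ is regular and $\|\Delta\|_4\le Cr$ on $B$. Integrating (7) from $\hat\beta$ to $\beta\in B$ gives
$$\sqrt n(A-\hat A)=\sqrt n(A-A_\beta)-e_0^Th+O(d/\sqrt n),\qquad h=\sqrt n(\beta-\hat\beta),$$
uniformly in $t$. Theorem 3.1 and Lemma 3(c) yield (ii), and (ii) implies (iii).

Now suppose that (iii) holds and (i) fails. Pass to a subsequence along which $p\ge c\sqrt n$, and along which $\rho_n\to0$ and (8) hold almost surely. Fix data for which these limits hold and which eventually lie in $\Omega_n$. Consider the posterior law of
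$$Q=-\int\frac{S_n(t,\beta)}n\,d\{\sqrt n(A-\hat A)\}(t)-P_n(\delta Z)^Th .$$

We need an elementary fact. Suppose that $y_n\to0$ uniformly, that the variation of $y_n$ is bounded, and that the processes $a_n$ are asymptotically tight with continuous limits. Then $\int y_n\,da_n\to0$ in probability. To see this, approximate $a_n$ uniformly by a step function on a fixed grid, and integrate the remainder by parts.

By this fact, (8) and Lemma 3(a), we may replace $S_n(t,\beta)/n$ in $Q$ by $S^0(t)$. Since $S^0$ is monotone and bounded, the result is a function of $\sqrt n(A-\hat A,\beta-\hat\beta)$ with bounded Lipschitz constant. Under $\mathcal G_n$ it equals
$$-\int S^0\,dW(U_0)+\Big\{\int S^0de_0-P_n(\delta Z)\Big\}^TG .$$
The second term is $O_P(r)$. The first is $N(0,\sigma^2)$, with $\sigma^2=\int S^0dA_0\in[c,C]$. Hence
$$\Pi_n(Q\le0)\to1/2. \tag{9}$$

Next write $Q=Q_1+Q_2$, where $Q_1$ is obtained from $Q$ by replacing $A$ with $A_\beta$. By Lemma 3(c) and the same fact, the conditional law of $Q_2$ given $\beta$ approaches $N(0,\sigma^2)$, uniformly on $\mathcal K_1$. The inequality $x-1\ge\log x$ gives
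$$\sqrt n\,Q_1=\sum_i\delta_i\Big\{\frac{S_n(T_i,\beta)}{S_n(T_i,\hat\beta)}-1-Z_i^T(\beta-\hat\beta)\Big\}\ge\ell(\hat\beta)-\ell(\beta).$$
Let $\beta^*$ maximize $\ell$ over $\mathcal K_1$. By strong concavity, for $\beta\in\mathcal K_1$,
$$\ell(\hat\beta)-\ell(\beta)\ge\ell(\beta^*)-\ell(\beta)\ge cn|\beta-\beta^*|^2 .$$
By (5), $Q_1\ge cp/\sqrt n\ge c'>0$ with posterior probability tending to 1. So $\limsup\Pi_n(Q\le0)<1/2$, which contradicts (9). □

### 4.3. Proof of Theorem 3.3

We work on $\Omega_n$, and limits of data-dependent quantities are in probability. Let $\mu=\mu_{\mathcal K_2}$, and define
$$\bar\beta=E_\mu\beta,\qquad \bar A=E_\mu A_\beta,\qquad h=\sqrt n(\beta-\bar\beta).$$
By (8) and Lemma 3(b), the total variation distance between $\mu$ and the posterior of $\beta$ tends to 0. By (3), $E_\mu(v^Th)^2\le C|v|^2$ for all $v$. The function $\|\Delta\|_8$ is $C\sqrt d$-Lipschitz, so its $\mu$-variance is at most $Cr^2$. Its $\mu$-median is $O_P(r)$ by Lemma 4. Hence
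$$E_\mu\|\Delta\|_8^2=O_P(r^2). \tag{10}$$

If $|v|=O(n^{-1/2})$, then $|v|=o(r)$ and $\max_i|v^TZ_i|=O(r)$. Therefore $\mathcal K_1\subset\mathcal K_2+v\subset\mathcal K_3$. By (8) and Lemma 3(b), $\mu_{\mathcal K_3}(\mathcal K_1)\to1$. Consequently, uniformly in such $v$,
$$E_\mu e^{\ell(\beta+v)-\ell(\beta)}=\int_{\mathcal K_2+v}e^\ell\Big/\int_{\mathcal K_2}e^\ell\to1. \tag{11}$$

*Step 1: contrasts.* Let $a$ be a bounded deterministic sequence of vectors, and let $u=I^{-1}a$. Since $\|u\|_8=O_P(1)$, Lemma 1 and (6) give
$$\sup_{\beta\in\mathcal K_3}|H(\beta)u-a|=O_P(\sqrt r).$$
Put $Q=-u^T\nabla\ell(\beta)/\sqrt n$. For fixed $s\in R$, uniformly on $\mathcal K_2$,
$$\ell(\beta-su/\sqrt n)-\ell(\beta)=sQ-s^2a^TI^{-1}a/2+o_P(1).$$
By (11), $E_\mu e^{sQ}-\exp(s^2a^TI^{-1}a/2)\to0$ for every $s$. So the law of $Q$ approaches $N(0,a^TI^{-1}a)$, and $E_\mu Q\to0$.

The gradient of $Q-a^Th$ is $\sqrt n\{H(\beta)u-a\}$. By (3), $\mathrm{Var}_\mu(Q-a^Th)\to0$. Hence the law of $a^Th$ also approaches $N(0,a^TI^{-1}a)$. The Cramér–Wold device, applied along subsequences, extends this to any fixed number of contrasts.

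*Step 2: the c.h.f.* By (7) and (3), for each $t$,
$$E_\mu\{\sqrt n(A_\beta-\bar A)(t)+e_0(t)^Th\}^2\le Cr .$$
Both processes inside the braces are asymptotically equicontinuous by (4). For the second, take $m=A_0$ and $y=e^Th$. For the first, take $m=N/n$ and
$$y(s)=\sqrt n\{n/S_n(s,\beta)-E_\mu[n/S_n(s,\beta)]\}.$$
Here $E_\mu y(s)^2\le C$ by (3), because $n/S_n(s,\cdot)$ has bounded gradient. So the sum of the two processes tends to 0 uniformly in $t$. Step 1 and Lemma 3(c) now prove the first assertion of (i).

For the second assertion, let $M=\sum_iM_i$. Then $\sqrt n(A_{\beta_0}-A_0)=\sqrt n\int_0^\cdot dM/S_n$ is a martingale whose predictable variation approaches $U_0$. The variable $\sqrt n\,a^T(\tilde\beta-\beta_0)$ is the terminal value of a martingale whose predictable variation at $\tau$ approaches $a^TI^{-1}a$. Their predictable covariation is $\int_0^\cdot a^TI^{-1}(e_n-e)\,dA_0\to0$, and the Lindeberg condition follows from (A3). Rebolledo's theorem [1, Theorem II.5.1], applied along subsequences, gives independent Gaussian limits. The process $\sqrt n\,e_0^T(\tilde\beta-\beta_0)$ is tight by (4). This completes the proof of (i).

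*Step 3: the center of $\beta$.* Put $\bar\Delta=\bar\beta-\beta_0$ and $\tilde\Delta=\tilde\beta-\beta_0$. Write $O^*$ for any term whose norm is $O_P(r^2)+o_P(n^{-1/2})$.

For unit vectors $v$, Lemmas 1(a) and 3(a) give $v^TH(\beta)v\le C(1+d/\sqrt n)$ on $\mathcal K_3$. Apply Jensen's inequality to (11) with the shift $sv/\sqrt n$. For every fixed $s>0$, uniformly in $v$,
$$s\,v^TE_\mu\nabla\ell/\sqrt n\le o_P(1)+Cs^2(1+d/\sqrt n).$$
Since $s$ is arbitrary, $E_\mu\nabla\ell/n=O^*$. By (6),
$$\nabla\ell(\beta)/n=\nabla\ell(\beta_0)/n-H(\beta_0)\Delta+O(\|\Delta\|_8^2).$$
Also $\nabla\ell(\beta_0)/n-P_n\psi=-n^{-1}\int(e_n-e)\,dM$, which is $O_P(r/\sqrt n)$ by Lenglart's inequality. With (10), we obtain
$$H(\beta_0)\bar\Delta=P_n\psi+O^*. \tag{12}$$

We replace $H(\beta_0)$ by an i.i.d. average. Let
$$\Gamma=w^0\int_0^T(Z-e)(Z-e)^TdA_0,\qquad \tilde H=P_n\Gamma .$$
Then $E\Gamma=I$, and the smallest eigenvalue of $\tilde H$ is at least $c$ by Lemma 1(d). By Lemma 1(b), up to errors $O(r)$ in operator norm,
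$$H(\beta_0)=P_n[w^0A_{\beta_0}(T)ZZ^T]-\int ee^TS^0dA_0,\qquad \tilde H=P_n[w^0A_0(T)ZZ^T]-\int ee^TS^0dA_0 .$$
Hölder's inequality and (10) give
$$|\{H(\beta_0)-\tilde H\}\bar\Delta|\le Cr(\|\bar\Delta\|_4+|\bar\Delta|)=O_P(r^2).$$
So (12) becomes
$$\tilde H(\bar\Delta-\tilde\Delta)=-\frac1{n^2}\sum_{i,j}(\Gamma_i-I)I^{-1}\psi_j+O^*.$$
By (A3), we have $E|\Gamma v|^2\le Cp|v|^2$, $E|\psi|^2\le Cp$ and $E|\Gamma I^{-1}\psi|^2\le Cp^3$. The terms with $i\ne j$ are centered in each argument, so their contribution has second moment $O(p^2/n^2)$. The contribution of the terms with $i=j$ has mean of norm $O(p/n)$, as is seen by testing against unit vectors. Its standard deviation is $O((p/n)^{3/2})$. Hence $\bar\beta-\tilde\beta=O^*$.

*Step 4: the center of $A$.* Let $x_s=e_n(s)^T\Delta+\Theta_s(\Delta)$, so that $dA_\beta=e^{-x_s}dA_{\beta_0}$. By Lemma 3(a), $|x_s|\le Cr$ and $0\le\Theta_s\le Cr\|\Delta\|_4$ on $\mathcal K_2$. We have the identity
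$$\begin{aligned}\bar A(t)-\tilde A(t)+e_0(t)^T(\bar\beta-\tilde\beta)={}&-\{\hat e(t)-e_0(t)\}^T\bar\Delta-E_\mu\int_0^t\Theta_s\,dA_{\beta_0}\\&+E_\mu\int_0^t(e^{-x_s}-1+x_s)\,dA_{\beta_0}.\end{aligned} \tag{13}$$
Each term on the right is $O_P(r^2)$ uniformly in $t$. With Step 3, this proves (ii).

*Step 5: the lower bound.* Now suppose $p\ge c\sqrt n$. Then $r^2\le Cp/n$ and $O^*=O_P(p/n)$. Fix $t\le t_0$ with $a_0=A_0(t)>0$. The constants below do not depend on $t$.

By Lemma 1(d) and (5), the second term on the right of (13) is at most $-ca_0p/n$ with probability tending to 1.

The third term is at most $CE_\mu\int x_s^2\,dN/n$, and
$$x_s=e(s)^T\tilde\Delta+e(s)^Th/\sqrt n+O(r^2+r\|\Delta\|_4+|\bar\Delta-\tilde\Delta|).$$
Lemma 1(b) with $f=ee^T$ gives
$$\int(e^T\tilde\Delta)^2\frac{dN}n=\int(e^T\tilde\Delta)^2S^0dA_0+O_P(r^3)=O_P(n^{-1}+r^3).$$
Hence the third term is $O_P(n^{-1}+r^3)=o_P(p/n)$.

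For the first term, let $\chi=w^0\int_0^tY(Z-e)\,dA_0/S^0$, which has mean zero. Then
$$\hat e(t)-e_0(t)=\int_0^te_n\frac{dM}{S_n}+\int_0^t(e_n-e)\,dA_0=P_n\chi+O_P(n^{-1/2}+r^2).$$
So the first term equals $-(P_n\chi)^TI^{-1}P_n\psi+o_P(p/n)$. In this double sum, the off-diagonal part is $O_P(\sqrt p/n)$. The diagonal part is $n^{-1}\{E\chi^TI^{-1}\psi+O_P(p/\sqrt n)\}$.

The variable $\chi$ is determined by the history up to time $t$. In $E\chi^TI^{-1}\psi$ we may therefore replace $\psi$ by the martingale stopped at $t$, whose second moment is at most $Ca_0p$. Since $E|\chi|^2\le Ca_0^2p$, we get $|E\chi^TI^{-1}\psi|\le Ca_0^{3/2}p$.

Altogether, (13) is at most $\{-ca_0+Ca_0^{3/2}+o_P(1)\}p/n$. As $A_0$ is continuous, we can choose $t$ with $a_0$ small and positive. This proves (iii). □

### 4.4. Proof of Corollary 3.4

The variance $\sigma_n^2$ of the functional under $\mathcal G_n$ is bounded away from $0$ and $\infty$. Let $\bar\vartheta$ and $\tilde\vartheta$ be its values at $(\bar A,\bar\beta)$ and $(\tilde A,\tilde\beta)$, and let $z_\omega$ be the standard normal quantile. By Theorem 3.3(i),
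$$\sqrt n\{q_n(\vartheta)-\vartheta_0\}=\sqrt n(\tilde\vartheta-\vartheta_0)+z_\omega\sigma_n+\sqrt n(\bar\vartheta-\tilde\vartheta)+o_P(1), \tag{14}$$
and the law of the first term on the right approaches $N(0,\sigma_n^2)$. If $p^2/n\to0$, the third term vanishes by Theorem 3.3(ii). Otherwise, pass to a subsequence with $p\ge c\sqrt n$ and take $(b,a)$ proportional to $(1,e_0(t))$. By Theorem 3.3(iii), the third term is then at most $-cp/\sqrt n$ with probability tending to 1. This proves (i).

For (ii), Theorems 3.2 and 3.3(i) give the same Gaussian approximation under two centerings. Evaluating it at any data-dependent time, or at any row of $L$, shows that $\sup_t|\hat A-\bar A|+|L(\hat\beta-\bar\beta)|=o_P(n^{-1/2})$. Now apply Theorem 3.3.

For (iii), Theorem 3.3(ii) gives $p^{-1}\sum_jn(\bar\beta_j-\tilde\beta_j)^2=o_P(1)$. So the average over $j$ of $\Pr\{\sqrt n|\bar\beta_j-\tilde\beta_j|>\eta\}$ tends to 0 for every $\eta>0$. The expansion (14) holds along every sequence of coordinates, hence uniformly in $j$. The claim follows. □

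## APPENDIX: PROOFS OF THE LEMMAS

We first record some properties of the prior. Substituting $x=1-e^{-y}$ gives
$$\Psi_t'(s)=\int_0^\infty e^{-sy}\gamma_t(y)\,dy,\qquad \gamma_t(y)=\frac{y\,g_t(1-e^{-y})}{e^y-1}.$$
By (C1), $\gamma_t(y)\le C(1+y)e^{-\varsigma y}$. With (C2), this gives $|\gamma_t(y)-k(t)|\le Cy^\alpha$ for all $y>0$. Hence, for each integer $j\ge0$, uniformly in $t$,
$$\int_0^\infty y^je^{-sy}\gamma_t(y)\,dy=k(t)\,j!\,s^{-j-1}\{1+O(s^{-\alpha})\},\qquad s\to\infty. \tag{15}$$
In particular, $-\Psi_t''(s)/\Psi_t'(s)=s^{-1}+O(s^{-1-\alpha})$. For all $s>0$ we also have $\Psi_t'(s)\le C/s$ and $\Psi_t(s)\le C(1+\log^+s)$.

**Proof of Lemma 1.** (a) Let $v$ be a unit vector and $\mathcal J$ a set of $j$ indices. By (A3),
$$\Pr\Big\{\sum_{i\in\mathcal J}(v^TZ_i)^2>K^2(j+x)\Big\}\le e^{-x}.$$
Take a union bound over all $\mathcal J$ and over a $1/2$-net of the sphere of size at most $5^p$. With probability $1-O(n^{-3})$, for all $v$ and $\mathcal J$,
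$$\sum_{i\in\mathcal J}(v^TZ_i)^2\le C\{d+j\log(en/j)\}.$$
The cases $j=1$ and $j=n$ bound $\max_i|Z_i|$ and $\|v\|_2$. The $j$th largest of the $(v^TZ_i)^2$ is at most $C\{d/j+\log(en/j)\}$. Squaring and summing bounds $\|v\|_4$. The bound on $P_n(w^0)^4$ follows from Markov's inequality for the sixth central moment of this average.

(b) Let $\xi$ be a function of one observation with values in a Euclidean space. Suppose that $E(v^T\xi)^2\le C$ for unit $v$, and that $E|\xi|^{16}\le Cp^8$. We claim that, with probability $1-O(n^{-3})$,
$$\sup_{\mathcal I}|(P_n-E)\,\xi1\{T\in\mathcal I\}|\le Cr, \tag{16}$$
where $\mathcal I$ runs over the intervals $[0,t]$ and $[t,\tau]$.

Truncating $\xi$ at norm $\sqrt p\,n^{1/4}$ changes the sample with probability $O(n^{-3})$ and changes the means by $o(r)$. After symmetrization, order the sample by $T$ and apply Doob's inequality. This bounds the expectation of the supremum by $C\sqrt{p/n}$. For a class of functions bounded by $b$ with variances at most $\sigma^2$, Talagrand's inequality [3, Chapter 12] bounds the supremum by twice its expectation plus $C(\sigma\sqrt{x/n}+bx/n)$, with probability at least $1-e^{-x}$. Taking $x=3\log n$ proves (16).

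Apply (16) to $w^0$, $w^0Z$, $\delta Z$ and $\delta f(T)$. Use the identities
$$E[\delta f(T)1\{T\le t\}]=\int_0^tfS^0dA_0,\qquad E[\delta Z]=\int eS^0dA_0 .$$
This gives all the $O(r)$ bounds. For a unit vector $u$, apply (16) also to $w^0(u^TZ)Z$ and $\delta V(T)u$. This gives $|H(\beta_0)u-Iu|\le Cr$ with probability $1-O(n^{-3})$. A union bound over the $p$ coordinate vectors gives the Frobenius bound.

(c) Except on an event of exponentially small probability, at least $n/(2K)$ individuals have $T_i=\tau$. Jensen's inequality over these individuals, with or without any one of them, gives $S_n(\tau,\beta)\ge cn\exp(-C\|\beta\|_2)$. Now use (a).

(d) Since $\|VS^0\|_{\rm op}\le C$, we can choose $t_0$ with $A_0(t_0)>0$ so small that $\int_{t_0}^\tau u^TVu\,S^0dA_0\ge1/(2K)$ for all unit $u$. The function $u^TV(t)u\,S^0(t)=\min_mE[w^0Y(t)(u^TZ-m)^2]$ is nonincreasing in $t$. Hence $u^TV(t_0)u\ge c$, and therefore
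$$E[w^0Y(t_0)(u^TZ-m)^2]\ge c(1+m^2).$$
The second moment of $w^0(u^TZ-m)^2/(1+m^2)$ is bounded. By the Cauchy–Schwarz inequality, there are $c_1,c_2>0$ such that
$$\Pr(T\ge t_0,\ |u^TZ-m|\ge c_1)\ge3c_2\qquad\text{for all }u,m .$$

We now use the small-ball argument of [16]. These events form a class of Vapnik–Chervonenkis dimension $O(p)=o(n)$. So with probability $1-O(e^{-cn})$, they all have empirical measure at least $2c_2$. By (a), for $|\Delta|\le1$ and $C$ large, at most $c_2n$ individuals have $|\beta^TZ_i|>C$. This proves the first claim.

For the second claim, the variable $x=\Delta^T\{Z-e_n(t)\}$ has mean zero under the risk set distribution at $\beta_0$. Moreover $e^x-1-x\ge\min(x^2,1)/3$. By the first claim, $e^{\Theta_t(\Delta)}\ge1+c|\Delta|^2$ for $|\Delta|\le1$. Convexity and $\Theta_t(0)=0$ give the bound for $|\Delta|>1$. □

**Proof of Lemma 2.** Since $N(t_0)\ge cn$, (2) and Lemma 1 give
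$$\ell(\beta)-\ell(\beta_0)\le Cnr|\Delta|-cn\kappa(|\Delta|). \tag{17}$$
By Lemma 1(d), $\ell$ is strictly concave. The statements about $\hat\beta$ follow.

By (1), the posterior density is proportional to $\pi e^{\ell+R}$, where
$$R(\beta)=-\int\Psi_t(S_n(t,\beta))\lambda(t)\,dt+\sum_i\delta_i\log\int_0^1\frac{S_i\Psi_{T_i}'(S_i-uw_i)}{k(T_i)}\,du. \tag{18}$$
The ratio $s\Psi_t'(s)/k(t)$ is always at most $C$, and it is $1+O(n^{-\alpha})$ for $s\ge cn$. The remaining factor $S_i/(S_i-uw_i)$ lies between $1$ and $S_i/(S_i-w_i)$. By telescoping and Lemma 1,
$$\sum_i\delta_i\log\frac{S_i}{S_i-w_i}\le\log\frac{S_n(0,\beta)}{S_n(\tau,\beta)}\le C+C\sqrt d\,|\Delta| .$$
Thus $R\le Cn+C\sqrt d|\Delta|$ everywhere. For each fixed $K_2$, Lemma 1(c) gives $R\le C(K_2)d$ on $\{|\Delta|\le K_2\}$. Also $R\ge-Cd$ on $\{|\Delta|\le1\}$. Taking $K_2$ large and using (17), we find $c_1>0$ such that
$$\ell(\beta)-\ell(\beta_0)+R(\beta)\le Cd-2c_1n\kappa(|\Delta|)\qquad\text{for all }\beta. \tag{19}$$

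To bound the normalizing constant, let $\Delta$ be uniform on $[-n^{-1/2},n^{-1/2}]^p$. Then $Ee^{\Delta^Ty}\le e^{|y|^2/n}$ for every $y$. By Jensen's inequality,
$$E\Theta_t(\Delta)\le\max_j|Z_j-e_n(t)|^2/n\le Cd/n .$$
Using (2), (A5) and Jensen's inequality again,
$$\int\pi e^{\ell-\ell(\beta_0)+R}\,d\beta\ge\pi(\beta_0)n^{-p/2}e^{-Cd}.$$
With (19) and (A5), this gives $\Pi_n(B^c)\le e^{(C-c_1K_1^2)d}$, which is at most $e^{-d}$ for large $K_1$.

The same bounds show that the posterior density is at most $n^{p/2}e^{Cd}$ on $B$. A ball of radius $\eta\sqrt{p/n}$ has volume at most $(C\eta)^pn^{-p/2}$. If $p\ge c\sqrt n$, then $d\le Cp$, and (5) follows for small $\eta$. □

**Proof of Lemma 3.** (a) On $\mathcal K$ we have $cn\le S_n(t,\beta)\le Cn$. So the risk set distribution has density at most $Cw(\beta)$ with respect to $P_n$. The first three derivatives of $\log S_n(t,\cdot)$ are its first three cumulants. Hölder's inequality, with exponent 4 for $w(\beta)$, and the bound $\|v\|_2\le C|v|$ give the bounds on $e_n$ and $V_n$, and (6).

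Integrating from $\beta_0$ to $\beta$, we get
$$S_n(t,\beta)/S_n(t)=1+O(r),\qquad |e_n(t,\beta)-e_n(t)|\le C\|\Delta\|_4 .$$
Since $\nabla_\beta A_\beta(t)=-\int_0^te_n(s,\beta)\,dA_\beta(s)$, Lemma 1(b) gives (7). By Lemma 1(d), the smallest eigenvalue of $V_n(t,\beta)$ is at least $c$ for $t\le t_0$. As $N(t_0)\ge cn$, the same holds for $H(\beta)$.

(b) Regard (18) as a function of $(w_1,\dots,w_n)$, and differentiate in $w_j$. All arguments of $\Psi'$ are at least $cn$. The time integral and the term $i=j$ each contribute $O(1/n)$. By (15), an uncensored $i\ne j$ with $T_i\le T_j$ contributes
$$\frac1{S_i}+\frac{\int_0^1\Psi_{T_i}''(S_i-uw_i)\,du}{\int_0^1\Psi_{T_i}'(S_i-uw_i)\,du}=O\Big(n^{-1-\alpha}+\frac{w_i}{n^2}\Big).$$
Hence $|\partial R/\partial w_j|\le Cn^{-\alpha}$, and
$$|v^T\nabla R|\le Cn^{-\alpha}\sum_jw_j|v^TZ_j|\le Cn^{1-\alpha}|v|\qquad\text{on }\mathcal K .$$
By (A5), $\log\pi$ is within $\varepsilon_n$ on $\mathcal K$ of the Lipschitz function $\inf_{\beta'\in\mathcal K}\{\log\pi(\beta')+\varepsilon_n\sqrt n|\beta-\beta'|\}$. So the density of $\Pi_n(\cdot\mid\mathcal K)$ with respect to $\mu_{\mathcal K}$ is proportional to $e^{f+O(\varepsilon_n)}$, where $f$ has $\mu_{\mathcal K}$-mean zero and Lipschitz constant $\Lambda\le Cn^{1-\alpha}+\varepsilon_n\sqrt n$. By (3),
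$$E_{\mu_{\mathcal K}}(e^f-1)^2\le e^{C\Lambda^2/n}-1,$$
and (b) follows.

(c) We use Theorem 2.1(ii). By (C1), the mean of $A^c(\tau)$ is $O(1/n)$, so $A^c$ is negligible. The variable $-\log(1-J_i)$ has density proportional to $\gamma_{T_i}(y)\int_{S_i-w_i}^{S_i}e^{-sy}\,ds$. Hence (15) gives $EJ_i^4\le Cn^{-4}$ and
$$EJ_i^j=j!\,S_i^{-j}+O\{n^{-j}(n^{-\alpha}+w_i/n)\},\qquad j=1,2 .$$
Summing over the uncensored $T_i\le t$, and using (a) and Lemma 1(b), we obtain uniformly in $t$
$$\sum EJ_i=A_\beta(t)+O(n^{-\alpha}),\qquad n\sum\mathrm{Var}\,J_i=U_0(t)+o(1),\qquad n^2\sum EJ_i^4=O(1/n).$$
Take any sequence of data in $\Omega_n$ and of points in $\mathcal K$. Since $dU_0\le C\,dA_0$, every subsequence has a further subsequence along which $U_0$ converges uniformly to a continuous function. Along it, the invariance principle for independent summands under Lyapunov's condition applies [19, Theorem V.19]. This proves (c). □

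**Proof of Lemma 4.** Let $\mathbf P$ be the joint law of the data and of $\beta\sim\Pi_n(\cdot\mid B)$, restricted to $\Omega_n$. Write $\mathbf E$ for its integral. For integers $m\ge1$, let
$$B_m=\{\beta\in B:\ P_nw(\beta)\le e^m\}.$$
Fix $j$, and put $x=\Delta^TZ_j$. We first prove that, for every fixed $q$, uniformly in $j$ and $m$,
$$\mathbf E[|x|^q;B_m]\le C_qr^q,\qquad \mathbf E[e^{qx};B_m]\le C_qe^{qm}. \tag{20}$$

Let $\mathcal F^{(j)}$ be (1) with $w_j$ set to zero, and define
$$\eta_j=\mathcal F-\mathcal F^{(j)},\qquad a_j=\frac1n\Big\{\int_0^{T_j}\lambda(t)\,dt+N(T_j)\Big\}\le C .$$
We claim that on $\Omega_n$,
$$0\le\eta_j\le Ca_jw_j\ \text{ on }B,\qquad \eta_j\ge ce^{-m}a_jw_j\ \text{ on }B_m. \tag{21}$$
By Lemma 1(c), all arguments of $\Psi$ and $\Psi'$ in $\mathcal F$ and $\mathcal F^{(j)}$ are at least $cn$. On $B_m$ they are at most $ne^m$. By (15), both $\Psi'$ and $-(\log\Psi')'$ are then at most $C/n$, and on $B_m$ they are at least $c/(ne^m)$. This handles the time integral and the terms $i\ne j$.

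If $\delta_j=1$, the remaining term is
$$-\log\int_0^1\frac{\Psi_{T_j}'(S_j-uw_j)}{\Psi_{T_j}'(S_j-w_j)}\,du .$$
It lies in $[0,Cw_j/n]$. On $B_m$ we have $y=w_j/(ne^m)\le1$, and the term is at least $-\log\int_0^1e^{-cuy}du\ge c'y$. This proves (21).

Let $\Pi'$ be the probability measure with density proportional to $\pi e^{-\mathcal F^{(j)}}\prod_{i\ne j}w_i^{\delta_i}$ on the set
$$\Big\{\beta\in B:\ \sum_{i\ne j}w_i\le ne^m\Big\}\supset B_m .$$
If this set is null, then so is $B_m$, and we let $\Pi'$ be the point mass at $\beta_0$. The measure $\Pi'$ depends on observation $j$ only through $(\delta_j,\delta_jT_j)$.

Given this pair, $Z_j$ has density at most $C(1+w^0)$ with respect to its marginal law. Indeed, $\Pr(\delta_j=0)\ge1/K$, and given $\delta_j=1$ and $T_j=t$ the density is $w^0\Pr(T\ge t\mid Z)/S^0(t)$. Since $|\Delta|\le K_1r$ on $B$, (A3) and Jensen's inequality show that
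$$\Xi=2\int e^{|x|/r}\,d\Pi'$$
has bounded moments of all orders.

Put $\theta=r\log\Xi$. Then $\Pi'(|x|\le\theta)\ge1/2$. For every measurable $\mathcal E\subset B_m$, (21) gives
$$\Pi_n(\mathcal E\mid B)\le\frac{\int_{\mathcal E}e^{\delta_jx-\eta_j}d\Pi'}{\int e^{\delta_jx-\eta_j}d\Pi'}\le2\exp(\theta+Ca_jw_j^0e^\theta)\int_{\mathcal E}e^{|x|-\eta_j}\,d\Pi'. \tag{22}$$
For $r\le1/2$ we have $e^\theta\le\Xi$ and $2\int_{|x|>s}e^{|x|}d\Pi'\le\Xi e^{-s/(2r)}$. Hence
$$\Pi_n(B_m,\ |x|>s\mid B)\le\exp\{2\log\Xi+Cw_j^0\Xi-s/(2r)\}.$$
The variable $2\log\Xi+Cw_j^0\Xi$ has bounded moments, so the first bound in (20) follows.

For the second bound, let $C'$ be a large constant and $s\ge\theta+m+C'$. On $B_m\cap\{x>s\}$, the lower bound in (21) makes $\eta_j$ at least as large as the term $Ca_jw_j^0e^\theta$ in (22). Therefore
$$\Pi_n(B_m,\ x>s\mid B)\le\Xi^2e^{-s/(2r)} .$$
Once $r\le1/(4q)$, integration gives $\int_{B_m}e^{qx}\,d\Pi_n(\cdot\mid B)\le C_qe^{qm}\Xi^{q+2}$. This completes the proof of (20).

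Now write $x_j=\Delta^TZ_j$. On $B_m\setminus B_{m-1}$,
$$e^{m-1}<P_nw(\beta)\le Ce^{m/2}+\frac1n\sum_jw_j^0e^{x_j}1\{x_j>m/2\}.$$
Choose $m_0$ so that $Ce^{m/2}\le e^{m-1}/2$ for $m>m_0$. For such $m$, Markov's and Hölder's inequalities and (20) give
$$\mathbf P(B_m\setminus B_{m-1})\le Ce^{-m}\max_j\mathbf E[e^{4x_j};B_m]^{1/4}\,\mathbf P(B_m,\ x_j>m/2)^{1/2}\le C(r/m)^4 .$$
Summing over $m$ shows that $\mathbf P(B\setminus B_{m_0})\le Cr^4\to0$.

Finally, $|w_j-w_j^0|\le w_j^0(1+e^{x_j})|x_j|$. By (20) and Hölder's inequality,
$$\mathbf E[\|\Delta\|_8^8;B_{m_0}]\le Cr^8,\qquad \mathbf E[P_n|w-w^0|^4;B_{m_0}]\le Cr^4 .$$
Since $\Pi_n(B^c)\le e^{-d}$ on $\Omega_n$, the lemma follows. □

## REFERENCES

[1] Andersen, P. K., Borgan, Ø., Gill, R. D. and Keiding, N. (1993). *Statistical Models Based on Counting Processes*. Springer, New York.

[2] Bobkov, S. G. and Ledoux, M. (2000). From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities. *Geom. Funct. Anal.* **10** 1028–1052.

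[3] Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford Univ. Press.

[4] Castillo, I. (2012). A semiparametric Bernstein–von Mises theorem for Gaussian process priors. *Probab. Theory Related Fields* **152** 53–99.

[5] Castillo, I. and Rousseau, J. (2015). A Bernstein–von Mises theorem for smooth functionals in semiparametric models. *Ann. Statist.* **43** 2353–2383.

[6] Cox, D. R. (1972). Regression models and life-tables. *J. Roy. Statist. Soc. Ser. B* **34** 187–220.

[7] El Karoui, N., Bean, D., Bickel, P. J., Lim, C. and Yu, B. (2013). On robust regression with high-dimensional predictors. *Proc. Natl. Acad. Sci. USA* **110** 14557–14562.

[8] Ghosal, S. (2000). Asymptotic normality of posterior distributions for exponential families when the number of parameters tends to infinity. *J. Multivariate Anal.* **74** 49–68.

[9] Hjort, N. L. (1990). Nonparametric Bayes estimators based on beta processes in models for life history data. *Ann. Statist.* **18** 1259–1294.

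[10] Kalbfleisch, J. D. (1978). Non-parametric Bayesian analysis of survival time data. *J. Roy. Statist. Soc. Ser. B* **40** 214–221.

[11] Kasprzak, M. J., Giordano, R. and Broderick, T. (2022). How good is your Laplace approximation of the Bayesian posterior? Finite-sample computable error bounds for a variety of useful divergences. arXiv:2209.14992.

[12] Katsevich, A. (2023). Improved dimension dependence in the Bernstein–von Mises theorem via a new Laplace approximation bound. arXiv:2308.06899.

[13] Kim, Y. (2006). The Bernstein–von Mises theorem for the proportional hazard model. *Ann. Statist.* **34** 1678–1700.

[14] Kim, Y. and Lee, J. (2003). Bayesian analysis of proportional hazard models. *Ann. Statist.* **31** 493–511.

[15] Kim, Y. and Lee, J. (2004). A Bernstein–von Mises theorem in the nonparametric right-censoring model. *Ann. Statist.* **32** 1492–1512.

[16] Koltchinskii, V. and Mendelson, S. (2015). Bounding the smallest singular value of a random matrix without concentration. *Int. Math. Res. Not.* **2015** 12991–13008.

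[17] Ning, B. Y.-C. and Castillo, I. (2024). Bayesian multiscale analysis of the Cox model. *Bernoulli* **30**(2). arXiv:2205.12489.

[18] Panov, M. and Spokoiny, V. (2015). Finite sample Bernstein–von Mises theorem for semiparametric problems. *Bayesian Anal.* **10** 665–710.

[19] Pollard, D. (1984). *Convergence of Stochastic Processes*. Springer, New York.

[20] Rosa, P. (2026). Semiparametric Bernstein–von Mises theorems from Stein's method. arXiv:2609.37939.

[21] Sáenz, M. and Sur, P. (2026). Characterizing finite-dimensional posterior marginals in high-dimensional GLMs via leave-one-out. arXiv:2601.00091.

[22] Xia, L., Nan, B. and Li, Y. (2021). Statistical inference for Cox proportional hazards models with a diverging number of covariates. arXiv:2106.03244.

[23] Ye, H., Zhang, X. and Zhou, H. (2022). A modern theory for high-dimensional Cox regression models. arXiv:2204.01161.
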